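# Geometric Thermodynamics of Irreversible Cycles: Sharp Global Bounds from Local Response

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work of an infinitesimal reversible cycle is fixed by a curvature two-form on the equilibrium manifold. We show that this local field, expressed through heat capacities, also gives sharp limits for irreversible cycles of any size and speed. For every stable equation of state with a single relaxation rate $\Gamma$, the power is at most $\Gamma\sup(C_P-C_V)\operatorname{Var}\sqrt T$. For no substance can this constant be lowered. We also find the optimal bound for cycles of $N$ sudden strokes. We then prove that, among substances with $c_1\le C_V\le C_P\le c_2$, an ideal gas absorbs the most heat at every instant of every cycle. This gives the exact trade-off between work and entropy production, and a sharp isoperimetric bound at every period. For the same substances we obtain a sharp Jarzynski-type inequality for cycles that visit several temperatures. None of the bounds rests on an expansion in speed or amplitude.

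## I. Introduction

A reversible cycle delivers the work

$$W=\oint P\,dV=\oint T\,dS=\int\Omega .\tag{1}$$

Bittner [1] recently emphasized that both area laws come from the two-form $\Omega=-U_{SV}\,dS\wedge dV$, whose density is a combination of measurable susceptibilities. This law describes infinitely slow cycles, and the susceptibilities at one state describe only infinitesimal ones. A working engine leaves the equilibrium manifold, and the flux of $\Omega$ no longer gives its work. We ask what the local field still implies for such an engine.

Most geometric treatments assume quasistatic or slow driving. Work curvature has been extended to open quantum and active systems [2,3]. Thermodynamic length [4] bounds dissipation and gives power–efficiency relations in adiabatic response [5,6]. Abiuso and Perarnau-Llobet bounded the power of low-dissipation Carnot cycles by the heat capacity [7]. Frim and DeWeese obtained an isoperimetric efficiency bound that involves the Gaussian curvature of the enclosed region, and asked whether nonperturbative bounds exist [8]; see also Ref. [9]. The general relations of Refs. [10,11] hold at any speed, but their coefficients depend on the nonequilibrium state. Exact optima are known for two-level systems [12], in the fast-driving limit [13], and for the weakly damped classical oscillator [14,15].

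Our results are closest to Refs. [7,8,14,15]. The oscillator optima of Refs. [14,15] are those of an ideal gas. We prove that they bound whole classes of interacting substances, and we identify the equilibrium quantity that sets the bound. For relaxation with a single rate, this turns the low-dissipation result of Ref. [7] into a theorem at all speeds and sharpens its coefficient. For the same dynamics it answers the question of Ref. [8].

The argument has three parts. We first integrate the local law between distant states and use it to bound work. We then compare an arbitrary substance with an ideal gas and derive the efficiency bounds. Finally, we treat fluctuating areas. Appendix A constructs the extremal cycles for the first part.

## II. Theoretical Framework

### A. Curvature, Heat Capacities and Relaxation

We set $k_B=1$ and allow $n$ work coordinates $V$, with conjugate forces $P$. The free energy $F(T,V)$ is $C^2$ on $I\times\mathcal V$, where $I$ is a temperature interval and $\mathcal V\subset\mathbb R^n$ is open and convex. Write

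$$S=-F_T,\qquad P=\Pi(T,V)=-F_V,\qquad K=F_{VV},\qquad C_V=-TF_{TT}.$$

The substance is *stable* if $K$ is positive definite and $C_V\ge0$. We assume this throughout.

In these coordinates $\Omega=dT\wedge(\Pi_T\cdot dV)$. Its size relative to the isothermal stiffness is the Mayer difference

$$\Delta C\equiv C_P-C_V=T\,\Pi_T\cdot K^{-1}\Pi_T .\tag{2}$$

For $n=1$, let $\alpha$ be the expansion coefficient and $\kappa_T$ the compressibility. Then $U_{SV}=-T\alpha/(C_V\kappa_T)$, which appears in Ref. [1] with the opposite sign, and $\Delta C=V\kappa_TC_V^2U_{SV}^2/T$. Thus $\Delta C$ is the square of the curvature density of Ref. [1], in units of heat capacity. The Cauchy–Schwarz inequality gives, for every vector $e$,

$$(e\cdot\Pi_T)^2\le \frac{\Delta C}{T}\;e\cdot Ke .\tag{3}$$

A *cycle* is a protocol $T(t),P(t)$ of period $\tau$, with equilibrium values $U(t),V(t),S(t)$. The actual energy $u$ and coordinates $v$ relax toward these values:

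$$\dot u=\Gamma(t)\,(U-u),\qquad \dot v=\Gamma(t)\,(V-v),\qquad \Gamma\ge0 .\tag{4}$$

These equations follow from the master equation $\dot\rho=\Gamma(\rho_{\rm eq}-\rho)$ for any classical or commuting Hamiltonian $H_0+P\cdot\hat V$, with $u=\langle H_0\rangle$ and $v=\langle\hat V\rangle$. This is the single-time-scale setting of Refs. [7,13]. The rate may depend on the controls.

We use the reduced time $ds=\Gamma\,dt$, whose period is $\Lambda=\int_0^\tau\Gamma\,dt>0$. Primes, overbars and $\operatorname{Var}$ denote derivatives, cycle averages and variances in $s$. Protocols are piecewise continuous in $s$ and stay in a compact set of states. The periodic solution of Eq. (4) is

$$(u,v)(s)=\int_0^\infty e^{-r}\,(U,V)(s-r)\,dr ,\tag{5}$$

so $v\in\mathcal V$. The heat current, work and entropy production are

$$J=u'+P\cdot v',\qquad W=\Lambda\,\overline{P\cdot v'}=\Lambda\,\overline J,\qquad \Sigma=-\Lambda\,\overline{J/T}.$$

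Some assumption on the dynamics is unavoidable. Two independent modes with $V_\pm=-P\pm hT$ have total volume $-2P$, so $\Omega=0$ for the pair. If one mode is frozen, the other still delivers work. For independent modes with different rates, the work bound below applies to each mode, and the bounds add.

### B. Work at Arbitrary Speed

Suppose that $\Delta C(T,V)\le R(T)$ on $I\times\mathcal V$, where $R$ is positive and $C^1$. Define a temperature scale $\xi$ by

$$\frac{d\xi}{dT}=\frac12\sqrt{\frac{R(T)}{T}} .\tag{6}$$

For constant $R$ we take $\xi=\sqrt{RT}$.

**Lemma 1 (Two-state inequality).** *Any two equilibrium states satisfy*

$$(P_1-P_0)\cdot(V_1-V_0)\le[\xi(T_1)-\xi(T_0)]^2 .\tag{7}$$

For $n=1$ this bounds the area of every rectangle spanned between two isotherms with its hot corner at the upper right.

*Proof.* Use $\xi$ as the temperature coordinate, and put $e=V_1-V_0$ and $\delta=\xi(T_1)-\xi(T_0)$. By Eqs. (3) and (6), $y=e\cdot\Pi_\xi$ satisfies $y^2\le4\,e\cdot Ke$. Along the segment $(\xi(T_0)+r\delta,\;V_0+re)$,

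$$\frac{d}{dr}\,e\cdot\Pi=\delta y-e\cdot Ke\le\delta y-\frac{y^2}{4}\le\delta^2 .$$

Integration over $0\le r\le1$ gives Eq. (7). ∎

This way of integrating a differential inequality is borrowed from the Li–Yau proof of the Harnack inequality [16].

**Theorem 1 (Global work bound).**

*(a) Every cycle satisfies*

$$W\le\Lambda\operatorname{Var}\xi(T).\tag{8}$$

*(b) For every $R$, $\Lambda$ and $T(s)$, some stable substance with $\Delta C=R(T)$ attains equality. For constant $R$, the ideal gas does.*

*(c) For every stable substance,*

$$\sup_{\text{cycles}}\frac{W}{\Lambda\operatorname{Var}\sqrt T}=\sup_{I\times\mathcal V}(C_P-C_V),\tag{9}$$

*where the cycles have any period and nonconstant temperature.*

Equation (9) says that the peak of the local curvature field is exactly the best normalized power of the substance, however far from equilibrium it is driven.

*Proof.* Choose $T_0\in I$ with $\xi(T_0)=\bar\xi$. Apply Lemma 1 to the states $(T(s),V(s))$ and $(T_0,v(s))$. Since $V-v=v'$,

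$$P\cdot v'\le\Pi(T_0,v)\cdot v'+(\xi-\bar\xi)^2=-\frac{d}{ds}F(T_0,v)+(\xi-\bar\xi)^2 .$$

The total derivative averages to zero, which proves (a). Taking $R$ constant gives "$\le$" in Eq. (9). The reverse inequality and part (b) are proved in Appendix A. ∎

Here $F(T_0,v)$ serves as a storage function in the sense of Willems [17].

Consider two reservoirs $T_h>T_c$, coupled with rates $\Gamma_h,\Gamma_c$ for fractions $f$ and $1-f$ of the period. Then $\Lambda\operatorname{Var}\xi/\tau$ equals $[\xi(T_h)-\xi(T_c)]^2$ divided by $(f\Gamma_h)^{-1}+((1-f)\Gamma_c)^{-1}$. Optimizing $f$ gives

$$\frac W\tau\le\Gamma_*\,[\xi(T_h)-\xi(T_c)]^2,\qquad \Gamma_*=\big(\Gamma_h^{-1/2}+\Gamma_c^{-1/2}\big)^{-2}.\tag{10}$$

For constant $R$ this is the Curzon–Ahlborn power [18], with conductances $\Gamma_hR$ and $\Gamma_cR$. The variance of $\sqrt T$ likewise occurs in endoreversible theory [19]. Here neither endoreversibility nor a heat-conduction law is assumed.

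As an example, take a van der Waals fluid of $\nu$ particles above its critical temperature $T_*$. It has $\Delta C=\nu T/(T-T_s)$, where $T_s(V)\le T_*$ is the spinodal. Hence $\xi=\sqrt{\nu(T-T_*)}$ is admissible. The bound (10) stays finite as $T_c\downarrow T_*$, although the heat capacity diverges.

### C. Cycles of Finitely Many Strokes

In an *$N$-stroke cycle* the controls jump through $(T_1,P_1),\dots,(T_N,P_N)$, and the system equilibrates completely after each jump. With indices taken modulo $N$,

$$W=\sum_iP_i\cdot(V_i-V_{i-1}),$$

whatever the relaxation dynamics. This is the limit $\Lambda\to\infty$, in which Eq. (8) gives no information.

**Theorem 2 (Stroke bound).** *Let $n=1$ and $\Delta C\le R(T)$. Every $N$-stroke cycle with temperatures in $[T_c,T_h]$ satisfies*

$$W\le(N-1)\,[\xi(T_h)-\xi(T_c)]^2 .\tag{11}$$

*For each $N\ge2$ and each $R$, the factor $N-1$ is the best possible over this class of substances.*

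The proof divides the enclosed area into at most $N-1$ rectangles, each controlled by Lemma 1.

*Proof.* Put $a=[\xi(T_h)-\xi(T_c)]^2$. We use only that $(P_i-P_j)(V_i-V_j)\le a$ for all $i,j$. A small perturbation changes $a$ and $W$ arbitrarily little, so we may assume that the $V_i$ are distinct.

Stroke $i$ covers the interval between $V_{i-1}$ and $V_i$, and is either an expansion or a compression. Sweep a level $y$ upward, keeping each expansion that covers $y$ paired with one compression that covers $y$. When $y$ passes $V_k$, only strokes $k$ and $k+1$ are affected.

- If both intervals begin, their directions are opposite, and we pair them.
- If one ends and the other begins, their directions agree, and the new stroke inherits the old partner.
- If both end, their directions are opposite. We pair their former partners, unless the two strokes were paired with each other.

Each passage creates at most one pair, and the last creates none. At most $N-1$ pairs are therefore created.

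A pair consisting of an expansion $i$ and a compression $j$ persists over an interval of levels contained in $[V_j,V_i]$. It contributes $P_i-P_j$ times the length of this interval to $W$, and this is at most $a$. Summing over the pairs gives Eq. (11). Optimality is proved in Appendix A. ∎

### D. Extremal Role of the Ideal Gas

To control heat as well as work, we now bound the two heat capacities separately.

**Hypothesis H.** We have $I=(0,\infty)$, and $\Pi(T,\cdot)$ maps $\mathcal V$ onto the same open convex set of forces for every $T$. Moreover, $c_1\le C_V$ and $C_P\le c_2$ everywhere, with $0\le c_1<c_2$.

The choice $c_1=0$ is always available. From now on $R=c_2-c_1$. The Gibbs potential $G(T,P)=\min_V[F+P\cdot V]$ satisfies $G_T=-S$ and $G_{TT}=-C_P/T$.

The ideal gas

$$F^\circ=-c_1T\ln T-RT\ln V$$

has $C_V=c_1$, $C_P=c_2$ and $U^\circ=c_1T$. The *twin* of an equilibrium state is the unique state of this gas with the same $T$ and $S$. The twin of a cycle is defined state by state, with the same rate $\Gamma$.

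**Theorem 3 (Comparison with the ideal gas).** *Under H, every cycle and its twin satisfy*

$$J(s)\le J^\circ(s)\quad\text{for all }s .$$

*In particular, $W\le W^\circ$ and $\Sigma\ge\Sigma^\circ$.*

Neither interactions nor additional work coordinates can improve on the ideal gas, unless they move a heat capacity outside $[c_1,c_2]$.

*Proof.* The heat absorbed in relaxing from an equilibrium state $A$ to an equilibrium state $B$, under the controls of $B$, is

$$q(A,B)=U_B-U_A+P_B\cdot(V_B-V_A).$$

Let $\varphi(\theta,T)=\theta\ln(\theta/T)-\theta+T$. This function and its first $\theta$-derivative vanish at $\theta=T$, and $\varphi_{\theta\theta}=1/\theta$. Integrating $G_{TT}\ge-c_2/T$ and $F_{TT}\le-c_1/T$ twice gives, for every $\theta>0$,

$$U_B+P_B\cdot V_B\le G(\theta,P_B)+\theta S_B+c_2\,\varphi(\theta,T_B),$$

$$U_A\ge F(\theta,V_A)+\theta S_A+c_1\,\varphi(\theta,T_A).$$

By the definition of $G$, we also have $G(\theta,P_B)\le F(\theta,V_A)+P_B\cdot V_A$. Combining the three inequalities,

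$$q(A,B)\le\theta(S_B-S_A)+c_2\,\varphi(\theta,T_B)-c_1\,\varphi(\theta,T_A).\tag{12}$$

The right side is unchanged when $A$ and $B$ are replaced by their twins. For the twins, the first two inequalities are equalities for every $\theta$. The third is an equality at $\theta=P_B^\circ V_A^\circ/R$. Hence $q(A,B)\le q^\circ(A,B)$.

By Eq. (5), $J(s)=\int_0^\infty e^{-r}q(A_{s-r},A_s)\,dr$, where $A_s$ is the equilibrium state at time $s$. The same formula holds for the twin, and the claim follows. ∎

Equation (12) refines the Clausius inequality. It is a thermodynamic analogue of the interpolation inequality for smooth, strongly convex functions [20]. Heat-capacity bounds on relative entropy appear in Ref. [21]. Reference [22] compares working media for three ideal cycles, within a polynomial ansatz for $F$.

Let $\Theta$ be the lagged temperature, the periodic solution of $\Theta'=T-\Theta$, and set

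$$D=\overline{\,(T-\Theta)^2/(T\Theta)\,}.$$

**Corollary (Exact trade-off).** *Under H, for every $\mu\ge0$,*

$$W-\mu\Sigma\le\Lambda\left[R\operatorname{Var}\sqrt{T+\mu}-\mu c_1D\right].\tag{13}$$

*For every $\mu$, $\Lambda$ and $T(s)$, the ideal gas attains equality with a suitable pressure protocol.*

*Proof.* We have $W-\mu\Sigma=\Lambda\,\overline{(1+\mu/T)J}$. By Theorem 3 it suffices to treat the ideal gas, for which $J=c_1\Theta'+RTv'/V$. The averages of $\Theta'$ and $\Theta'/\Theta$ vanish. The first term of $J$ therefore contributes

$$\mu c_1\,\overline{\Theta'(1/T-1/\Theta)}=-\mu c_1D .$$

The second contributes $\overline{R(T+\mu)v'/V}$. This is the value of $W/\Lambda$ for an ideal gas with the same $V(s)$ and temperature $T+\mu$. By Theorem 1(a) and (b), its maximum is $R\operatorname{Var}\sqrt{T+\mu}$. ∎

For two reservoirs, let $Q_h>0$ be the heat drawn from the hot one. Put $\eta=W/Q_h$, $\eta_C=1-T_c/T_h$ and $z=T_c/[(1-\eta)T_h]$. If $1-\sqrt{T_c/T_h}\le\eta<\eta_C$, we can choose $\mu\ge0$ with $(T_c+\mu)/(T_h+\mu)=z^2$.

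The left side of Eq. (13) is then $(T_h+\mu)(1-z)Q_h/T_h$. As in Eq. (10), the right side is at most $\tau\Gamma_*R(T_h+\mu)(1-z)^2$. Hence

$$\frac W\tau\le\Gamma_*(c_2-c_1)\,\eta\left(T_h-\frac{T_c}{1-\eta}\right).\tag{14}$$

For $c_1=0$ and equal rates, this is the low-dissipation curve of Ref. [7], now proved at every speed. For $c_1>0$, the coefficient is smaller.

### E. Isoperimetric Laws

The Weinhold metric is $g=(C_V/T)\,dT^2+dV\cdot K\,dV$. For $n=1$, Eq. (2) shows that $|\Omega|$ is $\sqrt{C_P/C_V-1}$ times its area element. The first result of this subsection extends that local statement to reversible cycles of any size. It needs neither H nor a dynamical model.

**Theorem 4 (Reversible cycles).** *Let a closed, piecewise $C^1$ curve of equilibrium states have Weinhold length $L$. Suppose that $0<c_1\le C_V$ and $C_P\le c_2$ on the curve, with $c_1<c_2$. Then*

$$|W|\le\frac{L^2}{4\pi}\sqrt{\frac{c_2}{c_1}-1}.\tag{15}$$

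*The ideal gas attains equality on cycles of finite size.*

In contrast with Ref. [8], no information about the enclosed surface or its Gaussian curvature is required.

*Proof.* Along the curve,

$$dS-c_1\,d\ln T=(C_V-c_1)\,d\ln T+\Pi_T\cdot dV .$$

Equation (3) and the Cauchy–Schwarz inequality give

$$(dS-c_1\,d\ln T)^2\le(C_P-c_1)\left[g/T-c_1(d\ln T)^2\right].$$

The bracket is nonnegative and $C_P-c_1\le R$. Therefore $g\ge dr^2+r^2d\phi^2$, where

$$r=2\sqrt{c_1T},\qquad \phi=\frac{S-c_1\ln T}{2\sqrt{c_1R}} .$$

The closed plane curve $re^{i\phi}$ thus has length at most $L$. Its signed area is $\frac12\oint r^2d\phi=\sqrt{c_1/R}\;W$.

Hurwitz's isoperimetric inequality [23] states that $4\pi|\text{signed area}|\le(\text{length})^2$ for every closed plane curve, simple or not. This gives Eq. (15). For the ideal gas $g=dr^2+r^2d\phi^2$, so any circle that leaves the origin outside gives equality. ∎

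The next result holds at every period.

**Theorem 5 (Irreversible cycles).** *Assume H with $c_1>0$. Every cycle with $T\le T_h$ satisfies*

$$W\le\frac{T_h}{2}\left(\sqrt{1+Z}-1\right)\Sigma,\qquad Z=\left(\frac{c_2}{c_1}-1\right)\left(1+\frac{\Lambda^2}{4\pi^2}\right).\tag{16}$$

*The constant is the best possible for every $\Lambda$, $c_1$, $c_2$ and $T_h$.*

At large $\Lambda$, the least possible value of $T_h\Sigma/W$ approaches $4\pi/(\Lambda\sqrt{c_2/c_1-1})$. This is the isoperimetric constant of Eq. (15), divided by the reduced period.

*Proof.* Let $\mu$ be the coefficient of $\Sigma$ in Eq. (16), so that $4\mu(T_h+\mu)=ZT_h^2$. Put

$$a=\sqrt{T+\mu},\qquad b=\sqrt{\Theta+\mu},\qquad a_h=\sqrt{T_h+\mu}.$$

Since $\overline{\Theta'}=0$, we have $\overline{a^2}=\overline{b^2}$. Also,

$$b'=\frac{a^2-b^2}{2b}=(a-b)+\frac{(a-b)^2}{2b},$$

so $2\,\overline{(b-a)}=\overline{(a-b)^2/b}$. Wirtinger's inequality, $\operatorname{Var}b\le(\Lambda/2\pi)^2\,\overline{b'^2}$, now gives

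$$\operatorname{Var}a\le\overline{(a-\bar b)^2}=\operatorname{Var}b+2\bar b\,\overline{(b-a)}\le\frac{\Lambda^2}{4\pi^2}\,\overline{b'^2}+a_h\,\overline{(a-b)^2/b}.$$

Write $d=(T-\Theta)^2/(T\Theta)$, so that $\bar d=D$. The functions $T/a$ and $\Theta/b^2$ are increasing, and $T,\Theta\le T_h$. Using also $(a+b)^2\ge4ab$, we obtain

$$b'^2=\frac d4\,T\,\frac{\Theta}{b^2}\le\frac{T_h^2\,d}{4a_h^2},\qquad a_h\frac{(a-b)^2}{b}\le\frac d4\,a_h\,\frac Ta\,\frac{\Theta}{b^2}\le\frac{T_h^2\,d}{4a_h^2}.$$

It follows that

$$R\operatorname{Var}a\le\frac{c_1ZT_h^2}{4(T_h+\mu)}\,D=\mu c_1D .$$

Equation (13) then gives $W\le\mu\Sigma$.

For optimality, take $T=T_h-\epsilon+\epsilon\cos(2\pi s/\Lambda)$ and any $0\le m<\mu$. Up to $O(\epsilon^3)$,

$$\operatorname{Var}\sqrt{T+m}=\frac{\epsilon^2}{8(T_h+m)},\qquad D=\frac{\epsilon^2}{2T_h^2\,(1+\Lambda^2/4\pi^2)} .$$

Since $4m(T_h+m)<ZT_h^2$, the right side of Eq. (13) with multiplier $m$ is positive for small $\epsilon$. The ideal gas attains that value, and so has $W>m\Sigma$. ∎

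Suppose that $T_c\le T\le T_h$, and let $Q_{\rm in}$ be the total heat absorbed. Then $T_c\Sigma\le\eta_CQ_{\rm in}-W$, and Theorem 5 gives

$$\frac{W}{Q_{\rm in}}\le\eta_C\,\frac{\sqrt{1+Z}-1}{\sqrt{1+Z}-1+2T_c/T_h}.\tag{17}$$

This is a nonperturbative efficiency bound of the kind sought in Ref. [8]. As $T_c\to T_h$ it takes the form of the thermoelectric efficiency, with figure of merit $Z$. Vining [24] identified $C_P/C_V-1$ as such a figure of merit for small cycles.

### F. Fluctuating Areas

Reference [1] reads the Jarzynski equality [25] as an average over fluctuating areas. That equality concerns a single temperature. We now bound the corresponding average for an engine.

Consider a classical system with Hamiltonian $H_0+P\cdot\hat V$ and partition function $e^{-G/T}$, driven through an $N$-stroke cycle. Complete equilibration makes the values $\hat V_i$ at the ends of the strokes independent, each drawn from its Gibbs state. The work delivered is the random area

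$$w=\sum_i(P_i-P_{i+1})\cdot\hat V_i .$$

**Theorem 6 (Exponential moments).** *Assume H, and let $0<\lambda<1/\max_iT_i$. Define*

$$m_0=\prod_i(1-\lambda T_i)^{1/N},\qquad m_1=\prod_i(\lambda T_i)^{1/N}.$$

*Then*

$$\langle e^{\lambda w}\rangle\le(m_0+m_1)^{-NR}.\tag{18}$$

*For all $\lambda$ and $T_i$, the ideal gas attains equality with suitable pressures.*

The bound involves only the temperatures and the width $R$ of the heat-capacity range.

*Proof.* The function

$$\tilde G=G+c_1T\ln T=\min_V\,[F+c_1T\ln T+P\cdot V]$$

is a minimum of functions concave in $(T,P)$, and is therefore jointly concave. Moreover, $\tilde G+RT\ln T$ is convex in $T$.

Put $y_i=\lambda T_i$. Each factor of $\langle e^{\lambda w}\rangle$ is a ratio of partition functions, so

$$\ln\langle e^{\lambda w}\rangle=\sum_i\frac{\tilde G(T_i,P_i)-\tilde G\big(T_i,(1-y_i)P_i+y_iP_{i+1}\big)}{T_i}.$$

Let $x=m_1/(m_0+m_1)$, $\theta=x/\lambda$ and $\theta_i=T_i(1-x)/(1-y_i)$. Then $T_i=(1-y_i)\theta_i+y_i\theta$. By joint concavity, the subtracted term is at least

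$$(1-y_i)\,\tilde G(\theta_i,P_i)+y_i\,\tilde G(\theta,P_{i+1}).$$

The weight $y_i/T_i=\lambda$ does not depend on $i$, so in the cyclic sum we may replace $P_{i+1}$ by $P_i$. Convexity of $\tilde G+RT\ln T$ at fixed $P_i$ then gives

$$\begin{aligned}\ln\langle e^{\lambda w}\rangle&\le\sum_i\frac R{T_i}\big[(1-y_i)\theta_i\ln\theta_i+y_i\theta\ln\theta-T_i\ln T_i\big]\\&=R\sum_i\left[(1-x)\ln\frac{1-x}{1-y_i}+x\ln\frac{x}{y_i}\right]=-NR\ln(m_0+m_1).\end{aligned}$$

For the ideal gas, $\hat V_i$ has a gamma distribution with shape $R$ and scale $T_i/P_i$. Hence

$$\langle e^{\lambda w}\rangle=\prod_i\big(1-y_i+y_iP_{i+1}/P_i\big)^{-R}.$$

The ratios $P_{i+1}/P_i=(1-y_i)m_1/(y_im_0)$ have product one, so they define a cycle. They give equality in Eq. (18). ∎

Put $T_h=\max_iT_i$. Letting $\lambda\uparrow1/T_h$ with Fatou's lemma, and $\lambda\downarrow0$ with Jensen's inequality, yields

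$$\langle e^{w/T_h}\rangle\le\prod_i\left(\frac{T_h}{T_i}\right)^{R},\qquad \langle w\rangle\le R\Big[\sum_iT_i-N\prod_iT_i^{1/N}\Big].\tag{19}$$

When all temperatures agree, the first bound equals one, the Jarzynski value. The fluctuation relation for engines [26] involves heat and work jointly, whereas Eq. (19) concerns work alone.

For even $N$ and $T_c\to T_h$, the second bound is at most $(N/2)R(\sqrt{T_h}-\sqrt{T_c})^2$ to leading order. The sharp factor in Theorem 2 is $N-1$. A pointwise bound on $C_P-C_V$ therefore permits stroke cycles with nearly twice the output of the best ideal-gas cycle, which H excludes.

## III. Conclusions

The curvature that sets the work of an infinitesimal reversible cycle also limits finite irreversible cycles. Its peak value, measured by $C_P-C_V$, equals the best normalized power of each substance. Separate bounds on $C_V$ and $C_P$ make the ideal gas extremal for heat, work, dissipation and the exponential moments of work. They also give an isoperimetric law that is sharp at every period.

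Theorems 1, 3 and 5 assume the relaxation law (4). Theorems 2 and 6 assume complete equilibration in each stroke, and Theorem 4 involves no dynamics. We have not treated coupled modes with different rates or noncommuting Hamiltonians. We also do not know whether Theorem 2 has an analogue for several work coordinates.

## Appendix A: Extremal Substances and Protocols

The work depends only on the equation of state $\Pi$. Adding $-BT^2$ to $F$, with $B$ large, makes $C_V>0$ on any compact set of states and changes neither $\Pi$ nor $\Delta C$. It therefore suffices to specify $\Pi$ with $K>0$. For $n=1$, the condition $\Delta C\le R(T)$ reads $\Pi_\xi^2\le4K$.

**Theorem 1(b).** Choose the constant in $\xi$ so that $\xi>0$, and take $\Pi=\xi^2/V$ for $V>0$. Then $\Pi_\xi^2=4K$, so $\Delta C=R(T)$. For $\xi=\sqrt{RT}$ this is the ideal gas. Set

$$v(s)=v_0\exp\int_0^s\left(\frac{\xi(T(r))}{\bar\xi}-1\right)dr,\qquad P=\frac{\xi\,\bar\xi}{v}.$$

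The function $v$ is periodic, and $V=\xi^2/P=v\xi/\bar\xi$ satisfies $v'=V-v$. Finally, $Pv'=\xi(\xi-\bar\xi)$ has average $\operatorname{Var}\xi$.

**Theorem 1(c).** Fix an interior state and put $e=\frac12K^{-1}\Pi_T$. The differences between the two states $(T\pm\epsilon,\,V\pm\epsilon e)$ satisfy

$$\delta P\cdot\delta V=\frac{\epsilon^2\,\Delta C}{T}+o(\epsilon^2),\qquad (\delta\sqrt T)^2=\frac{\epsilon^2}{T}+o(\epsilon^2).$$

Hold the controls of each state for a reduced time $\Lambda/2$. Solving Eq. (4) gives $W=\tanh(\Lambda/4)\,\delta P\cdot\delta V$, while $\operatorname{Var}\sqrt T=(\delta\sqrt T)^2/4$. As $\epsilon,\Lambda\to0$, the ratio in Eq. (9) tends to $\Delta C(T,V)$. By continuity, the supremum of $\Delta C$ over interior states is its supremum over $I\times\mathcal V$.

**Theorem 2.** Take

$$\Pi=\frac{[\xi-\xi(T_c)]^2+\epsilon^2}{V},\qquad V>0,$$

which satisfies $\Pi_\xi^2<4K$. Use one cold state at $V=\epsilon$, followed by hot states at $V=1,m,\dots,m^{N-2}$, where $m>1$. With $a=[\xi(T_h)-\xi(T_c)]^2$,

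$$W=(a+\epsilon^2)\left[1-\epsilon+(N-2)\left(1-\frac1m\right)\right]-\epsilon\,(m^{N-2}-\epsilon).$$

Letting $\epsilon\to0$ and then $m\to\infty$ gives $W\to(N-1)a$.

## Data Availability Statement

All results are analytical. No data were generated.
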